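\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage{enumitem}
\setlist[enumerate]{label=\textnormal{(\roman*)}}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand\RR{\mathbb{R}}
\newcommand\ud{\, \mathrm{d}}
\newcommand\ddt{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand\e{\varepsilon}
\newcommand\EE{\mathcal E}
\newcommand\HH{\mathcal H}

\begin{document}

\parindent=0pt

\title[Soliton resolution for the 1D damped NLKG equation]
{A short proof of the soliton resolution for the one-dimensional damped
nonlinear Klein-Gordon equation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
C\^ote, Martel and Yuan showed that a global finite energy solution of
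\[
\partial_t^2u+2\alpha\partial_tu-\partial_x^2u+u-|u|^{p-1}u=0,
\qquad x\in\RR,\quad \alpha>0,\quad p>2,
\]
approaches $0$, one solitary wave, or a chain of solitary waves with
alternating signs and logarithmic spacing. We give a short and self-contained
proof of this theorem, with a smaller error term for the positions. One
Liapunov functional replaces the study of the unstable directions, the
coercivity estimates and the bootstrap arguments.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main result}
Let $\alpha>0$ and $p>2$. This article concerns the damped Klein-Gordon
equation on the line
\begin{equation}\label{nlkg}
\partial_t^2u+2\alpha\partial_tu-\partial_x^2u+u-f(u)=0,\qquad f(u)=|u|^{p-1}u.
\end{equation}
By a \emph{global solution} we mean a solution
$\vec u=(u,\partial_tu)\in C([0,\infty),H^1\times L^2)$. By the Cauchy theory
(see \cite{BRS,CH}), such a solution is $C^1$ in time with values in
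$L^2\times H^{-1}$, and its energy
\[
E=\frac12\|\partial_tu\|_{L^2}^2+J(u),\qquad
J(u)=\frac12\|u\|_{H^1}^2-\int F(u)\ud x,\qquad F(u)=\frac{|u|^{p+1}}{p+1},
\]
satisfies
\begin{equation}\label{eq:energy}
\dot E=-2\alpha\|\partial_tu\|_{L^2}^2 .
\end{equation}
The stationary equation $\phi''-\phi+f(\phi)=0$ can be integrated explicitly.
Its nonzero solutions in $H^1$ are the translates of $\pm Q$, where
\begin{equation}\label{def:Q}
Q(x)=c_Q\Big(2\cosh\frac{(p-1)x}{2}\Big)^{-\frac2{p-1}},\qquad
c_Q=(2p+2)^{\frac1{p-1}}.
\end{equation}

Using the concentration-compactness method of Lions~\cite{PLL},
Feireisl~\cite{F98} decomposed bounded solutions of damped Klein-Gordon
equations into stationary states along sequences of times. Burq, Raugel and
Schlag~\cite{BRS} obtained convergence for all times for radial solutions in
higher dimensions, and C\^ote, Martel, Yuan and Zhao~\cite{CMYZ} classified
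$2$-solitary waves. On the line, all global solutions were then described by
C\^ote, Martel and Yuan~\cite{CMY}. For later work on multi-solitary waves in
higher dimensions, see \cite{CD,I25,I26,IN}.

Our purpose is to give a simpler proof of the main theorem of~\cite{CMY}. To
state it, set
\begin{equation}\label{def:kappa}
c_1=\|Q'\|_{L^2}^2,\qquad \kappa=\frac{c_Q}{c_1}\int Q^p(x)e^{-x}\ud x,
\end{equation}
and, given $K\ge2$, let $\gamma_k=\frac12k(K-k)$ and determine
$\tau_1,\dots,\tau_K$ by
\begin{equation}\label{def:tau}
\sum_{k=1}^K\tau_k=0,\qquad
\frac{\kappa}{2\alpha}e^{-(\tau_{k+1}-\tau_k)}=\gamma_k\quad(1\le k\le K-1).
\end{equation}

\begin{theorem}\label{th:main}
Each global solution $\vec u$ of \eqref{nlkg} has one of the following
behaviors.
\begin{description}
\item[Vanishing] $\|\vec u(t)\|_{H^1\times L^2}\lesssim e^{-\delta t}$ for some
$\delta>0$.
\item[Single soliton]
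$\|\vec u(t)-(\sigma Q(\cdot-\ell),0)\|_{H^1\times L^2}\lesssim e^{-\delta t}$
for some $\delta>0$, $\sigma=\pm1$ and $\ell\in\RR$.
\item[Multi-soliton] For some $K\ge2$, $\sigma=\pm1$, $\ell\in\RR$ and
$z_1,\dots,z_K:[0,\infty)\to\RR$,
\begin{equation}\label{eq:main1}
\Big\|u(t)-\sigma\sum_{k=1}^K(-1)^kQ(\cdot-z_k(t))\Big\|_{H^1}
+\|\partial_tu(t)\|_{L^2}\lesssim t^{-1}\quad\text{for $t>0$},
\end{equation}
and
\begin{equation}\label{eq:main2}
z_k(t)=\Big(k-\frac{K+1}2\Big)\log t+\tau_k+\ell+O(t^{-\frac12})
\quad\text{as $t\to\infty$}.
\end{equation}
\end{description}
\end{theorem}

\begin{remark}
In \cite[Theorem~1.1]{CMY}, the error in \eqref{eq:main2} is $O(t^{1-\theta})$
for any $1<\theta<\min(p-1,\frac54)$, so the above statement is slightly
stronger. The existence of multi-solitons for each $K$ is a separate result
of~\cite{CMY}, which is neither used nor reproved here.
\end{remark}

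\begin{remark}
The proof in \cite{CMY} modulates positions and velocities, follows the stable
and unstable mode of each soliton, controls the other components by a coercive
linearized energy, and closes a bootstrap in which attractive and repulsive
interactions are treated separately. The later works quoted above also rest on
the analysis of the unstable modes.

Here we work with the residual $J'(u)$. The only spectral information needed is
the kernel of the linearized operator. One scalar differential inequality
(Proposition~\ref{pr:rem}) then controls the remainder in the three cases at
once, whatever the signs. The decay rate, the signs and the positions all
follow from the differential system for the centers, by three direct
computations (Section~\ref{S:4}). Apart from the classical facts
\eqref{eq:energy} and \eqref{def:Q}, only textbook results are used.
\end{remark}

\begin{remark}
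Several ingredients come from earlier work. Lemmas~\ref{le:bound}
and~\ref{le:cc} are known \cite{BRS,Caz,CMY,F98,PLL}, and we include brief
proofs; the first relies on the concavity method of Levine~\cite{Lev}. The
functional of Lemma~\ref{le:liap} is the one used by Haraux and
Jendoubi~\cite{HJ} together with the {\L}ojasiewicz--Simon inequality.
Subtracting from it the energy of the approximate solution follows the approach
of Otto and Reznikoff~\cite{OR} to slow motion in gradient flows. A bound of
the remainder by the slowly varying interaction also appears in
\cite[Section~2]{I26}, where it is obtained through the unstable modes.
Evaluating the force between two solitons at their midpoint is a classical
device \cite{CP,Man}. Lemma~\ref{le:ell} is a standard kind of estimate in
Liapunov--Schmidt reductions; see \cite{CFL} for sharp results of this type.
The combination $\partial_tu+2\alpha\e$ in Lemma~\ref{le:ode} is used by
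Ishizuka and Nakanishi~\cite{IN}. Finally, the system for the centers was
studied in \cite{CZ,MZ}. Its explicit solution and the
inequality~\eqref{eq:poinc} are found in the work of C\^ote and Zaag~\cite{CZ}.
\end{remark}

\subsection{Notation and elementary facts on the ground state}
A global solution $\vec u$ is fixed from now on, and $v=\partial_tu$. Constants
may depend on $\alpha$, $p$ and $\vec u$, but not on time. We write $\|\cdot\|$
for the norm of $L^2(\RR)$, and $\langle\cdot,\cdot\rangle$ for its scalar
product or for the duality between $H^{-1}$ and $H^1$. The operator
$A=1-\partial_x^2$ is an isometry from $H^1$ onto $H^{-1}$, and
$J'(u)=Au-f(u)$. We use freely that $f$ is of class $C^2$, that
$H^1\subset L^\infty$, and that weak convergence in $H^1$ implies locally
uniform convergence.

From $AQ=Q^p$ we get $J(Q)=(\frac12-\frac1{p+1})\int Q^{p+1}>0$. By
\eqref{def:Q}, the even function $Q$ and its derivatives are $O(e^{-|x|})$, and
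\begin{equation}\label{eq:tail}
|Q(x)-c_Qe^{-x}|+|Q'(x)+c_Qe^{-x}|\lesssim e^{-2x}\quad\text{for $x\ge0$}.
\end{equation}
Since $Q^pe^{-x}=-((Q+Q')e^{-x})'$, the integral in \eqref{def:kappa} equals
$2c_Q$, so that
\begin{equation}\label{eq:kappa}
c_1\kappa=2c_Q^2 .
\end{equation}
Last,
\begin{equation}\label{eq:ker}
\text{if $\eta\in H^1$ and $A\eta=f'(Q)\eta$, then $\eta$ is a multiple of $Q'$.}
\end{equation}
Indeed, $Q'$ solves the same equation, so the Wronskian of $\eta$ and $Q'$ is
constant. Being integrable, it is zero.

\section{General facts on global solutions}\label{S:2}

\subsection{Uniform bound in the energy space}

\begin{lemma}\label{le:bound}
The solution $\vec u$ is bounded in $H^1\times L^2$ on $[0,\infty)$.
\end{lemma}

\begin{proof}
By \eqref{nlkg}, the function $P=\langle u,v\rangle$ satisfies
\begin{equation}\label{eq:P}
\dot P+2\alpha P=\frac{p+3}2\|v\|^2+\frac{p-1}2\|u\|_{H^1}^2-(p+1)E .
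\end{equation}

\emph{Step 1. The energy is nonnegative.} If not, we may translate time so that
$E(0)<0$. Let
\[
M=\frac12\|u\|^2+\alpha\int_0^t\|u\|^2,\qquad
B=\|v\|^2+2\alpha\int_0^t\|v\|^2 .
\]
Then $\dot M=P+2\alpha\int_0^tP+\alpha\|u(0)\|^2$. By \eqref{eq:P} and
\eqref{eq:energy}, $\ddot M\ge\frac{p+3}2B+|E(0)|$, so $\dot M$ and $M$ tend to
$\infty$. The Cauchy-Schwarz inequality gives
\[
\big(\dot M-\alpha\|u(0)\|^2\big)^2\le2MB\le\frac4{p+3}M\ddot M .
\]
As $p>2$, we get $M\ddot M\ge\frac54\dot M^2$ for large $t$. Thus $M^{-1/4}$ is
eventually concave and positive, and tends to $0$. This is impossible.

\emph{Step 2. Conclusion.} By Step~1 and \eqref{eq:energy},
$\int_0^\infty\|v\|^2<\infty$. Take $\chi\in C^1_c((-1,2))$ equal to $1$ on
$[0,1]$, and let $\chi_s(t)=\chi(t-s)$ for $s\ge1$. Integrating \eqref{eq:P}
against $\chi_s^2$ and using $E\le E(0)$, we find
\[
\int\chi_s^2\|u\|_{H^1}^2\ud t
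\lesssim1+\int|\chi_s(\alpha\chi_s-\dot\chi_s)P|\ud t
\lesssim1+\Big(\int\chi_s^2\|u\|^2\ud t\Big)^{\frac12}.
\]
Hence $u$ is bounded in $H^1((s,s+1)\times\RR)$, uniformly in $s$. By the trace
theorem, $u(s)$ is bounded in $H^{1/2}(\RR)\subset L^{p+1}(\RR)$. The lemma now
follows from $E\le E(0)$.
\end{proof}

\subsection{A strict Liapunov functional}
We measure how far $\vec u$ is from being stationary by
\[
w=A^{-1}J'(u)=u-A^{-1}f(u),\qquad N=\big(\|v\|^2+\|w\|_{H^1}^2\big)^{\frac12}.
\]
As a function of time, $w$ is continuous in $H^1$ and $C^1$ in $L^2$, and
\begin{equation}\label{eq:vw}
\partial_tv=-Aw-2\alpha v,\qquad \partial_tw=v-A^{-1}(f'(u)v).
\end{equation}

\begin{lemma}\label{le:liap}
There is $\mu>0$ such that $\EE=E+\mu\langle v,w\rangle$ satisfies
\begin{equation}\label{eq:liap}
\dot\EE\le-\frac\mu2N^2 .
\end{equation}
Moreover,
\begin{equation}\label{eq:mean}
N^2(t)\lesssim\int_t^{t+1}N^2(s)\ud s
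\qquad\text{and}\qquad\lim_{t\to\infty}N(t)=0.
\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{le:bound}, $f'(u)$ is bounded in $L^\infty$, so
$\|\partial_tw\|\lesssim\|v\|$ and
\[
\ddt\langle v,w\rangle
=-\|w\|_{H^1}^2-2\alpha\langle v,w\rangle+\langle v,\partial_tw\rangle
\le-\frac12\|w\|_{H^1}^2+C\|v\|^2 .
\]
With \eqref{eq:energy}, this gives \eqref{eq:liap} for small $\mu$. Next,
differentiating the identity
$N^2=2E-2p\int F(u)+\langle f(u),A^{-1}f(u)\rangle$ and using $pf(u)=uf'(u)$,
we obtain
\[
\ddt N^2=-4\alpha\|v\|^2-2\langle f'(u)v,w\rangle\ge-CN^2 .
\]
The inequality in \eqref{eq:mean} follows. Finally, $\EE$ is bounded, so $N^2$
is integrable by \eqref{eq:liap}, and therefore $N\to0$.
\end{proof}

\subsection{Approach to sums of solitary waves}

\begin{lemma}\label{le:cc}
There are an integer $K\ge0$ and, for each $t$, signs $\sigma_k(t)$ and points
$x_k(t)$, $1\le k\le K$, such that, as $t\to\infty$,
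\begin{equation}\label{eq:cc}
\Big\|u(t)-\sum_{k=1}^K\sigma_k(t)Q(\cdot-x_k(t))\Big\|_{H^1}
+\sum_{k=1}^{K-1}e^{-(x_{k+1}(t)-x_k(t))}\to0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $t_n\to\infty$ and $u_n=u(t_n)$. This sequence is bounded in $H^1$, and
$Au_n-f(u_n)\to0$ in $H^{-1}$ by \eqref{eq:mean}. Thus every weak limit of
translates of $u_n$ is a stationary solution.

Consider a subsequence and $K\ge0$ sequences of points $x_{k,n}$ such that
\[
u_n(\cdot+x_{k,n})\rightharpoonup\sigma_kQ,\quad\sigma_k=\pm1,\qquad
|x_{j,n}-x_{k,n}|\to\infty\quad(j\ne k).
\]
Since $K\|Q\|^2\le\sup_n\|u_n\|^2$, we can make this choice with $K$ maximal.
We claim that $r_n=u_n-\sum_k\sigma_kQ(\cdot-x_{k,n})$ then tends to $0$ in
$L^\infty$. Otherwise $|r_n(x_n')|\ge c>0$ for some points $x_n'$, along a
further subsequence. As $r_n(\cdot+x_{k,n})\to0$ locally uniformly, we have
$|x_n'-x_{k,n}|\to\infty$ for all $k$. So a subsequence of $u_n(\cdot+x_n')$
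has a nonzero weak limit, which is a translate of $\pm Q$. This contradicts the
maximality of $K$. Since $f(u_n)$ is bounded in $L^1$, the claim gives
\[
\|r_n\|_{H^1}^2=\langle Ar_n,r_n\rangle
=\Big\langle f(u_n)-\sum_k\sigma_kQ^p(\cdot-x_{k,n}),r_n\Big\rangle+o(1)\to0 .
\]
In particular, the monotone function $E$ tends to $KJ(Q)$, so $K$ does not
depend on $(t_n)$. We have shown that the infimum of the left-hand side of
\eqref{eq:cc} over all signs and points tends to $0$ along a subsequence of any
sequence $t_n\to\infty$. Hence it tends to $0$ as $t\to\infty$.
\end{proof}

\section{Dynamics near a sum of distant solitary waves}\label{S:3}

Given signs $\sigma_k$ and points $z_1<\dots<z_K$, let
\begin{gather*}
Q_k=\sigma_kQ(\cdot-z_k),\qquad R=\sum_{k=1}^KQ_k,\qquad
G=f(R)-\sum_{k=1}^Kf(Q_k)=-J'(R),\\
g_k=-\sigma_k\sigma_{k+1}e^{-(z_{k+1}-z_k)}\quad(1\le k\le K-1),\qquad
g_0=g_K=0,\qquad D=\sum_{k}|g_k| .
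\end{gather*}
Empty sums are zero; thus $G=0$ and $D=0$ when $K\le1$. The weights
$q_k=e^{-|x-z_k|}$ satisfy, for $j\ne k$,
\begin{equation}\label{eq:q}
q_jq_k\le D,\qquad
\int q_jq_k\le D^{\frac12}\int q_k^{\frac12}\lesssim D^{\frac12}.
\end{equation}

\subsection{Force between solitary waves}

\begin{lemma}\label{le:G}
If $K\ge2$ and $D\le1$, then $\|G\|_{L^1}+\|G\|\lesssim D$ and, for
$1\le k\le K$,
\begin{equation}\label{eq:force}
\langle G,\partial_xQ_k\rangle=c_1\kappa\,(g_k-g_{k-1})+O(D^{\frac32}).
\end{equation}
\end{lemma}

\begin{proof}
The midpoints $m_k=\frac12(z_k+z_{k+1})$ cut $\RR$ into intervals
$I_1,\dots,I_K$, with $z_k\in I_k$. On $I_k$, for $j\ne k$, we have
$q_j\le q_k$, and so $q_j\le D^{1/2}$ by \eqref{eq:q}. Therefore, on $I_k$,
\[
|G|\le|f(R)-f(Q_k)|+\sum_{j\ne k}|f(Q_j)|
\lesssim q_k^{p-1}\sum_{j\ne k}q_j\lesssim Dq_k^{p-2},
\]
which proves the first claim because $p>2$. We also see that
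$|\partial_xQ_k-\mathbf 1_{I_k}\partial_xR|\lesssim D^{1/2}$ on $\RR$. Since
$G=\partial_x^2R-R+f(R)$, it follows that
\[
\langle G,\partial_xQ_k\rangle=\int_{I_k}\partial_xS+O(D^{\frac32}),\qquad
S=\frac12(\partial_xR+R)(\partial_xR-R)+F(R).
\]
The function $S$ vanishes at $\pm\infty$. At the point $m_k$, we have
$q_k=q_{k+1}=|g_k|^{1/2}$ and $q_j\le D$ for the other indices, so
\eqref{eq:tail} yields
\[
\partial_xR+R=2c_Q\sigma_{k+1}|g_k|^{\frac12}+O(D),\qquad
\partial_xR-R=-2c_Q\sigma_k|g_k|^{\frac12}+O(D),
\]
and $F(R)=O(D^{3/2})$. Hence $S(m_k)=2c_Q^2g_k+O(D^{3/2})$, and we conclude by
\eqref{eq:kappa}.
\end{proof}

\subsection{Choice of the centers}
From now on, $K$ is given by Lemma~\ref{le:cc}. Until the end of
Section~\ref{S:4}, all statements are for $t\ge T$, where $T\ge1$ is large and
may be increased finitely many times. We place the centers at the peaks of a
smoothed version of $u$.

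\begin{lemma}\label{le:mod}
There are constant signs $\sigma_k$ and $C^1$ functions $z_1<\dots<z_K$ such
that, with $\e=u-R$, we have $\|\e\|_{H^1}+D\to0$ as $t\to\infty$, and
\begin{equation}\label{eq:mod}
|\dot z_k|\lesssim N,\qquad|\langle\e,\partial_xf(Q_k)\rangle|\lesssim D.
\end{equation}
\end{lemma}

\begin{proof}
We may assume $K\ge1$. Let $\varphi(t,\cdot)=u(t)*Q^p$ and $\psi=Q*Q^p$. The
function $\psi$ and its derivatives vanish at infinity, and $\psi(x)$ is the
$H^1$ scalar product of $Q$ and $Q(\cdot-x)$. Thus $0<\psi(x)<\psi(0)$ for
$x\ne0$, and $\psi''(0)=-\|Q'\|_{H^1}^2<0$. Fix $b>0$ such that $\psi''<0$ on
$[-b,b]$, and then $\lambda$ such that $\sup_{|x|\ge b}\psi<\lambda<\psi(0)$.

By \eqref{eq:cc}, $\varphi(t,\cdot)-\sum_k\sigma_k(t)\psi(\cdot-x_k(t))$ tends
to $0$ uniformly, together with two derivatives in $x$. Hence, for large $t$,
the conditions
\[
\partial_x\varphi(t,z)=0,\qquad|\varphi(t,z)|>\lambda
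\]
have exactly $K$ solutions $z_1(t)<\dots<z_K(t)$, one in each interval
$[x_k(t)-b,x_k(t)+b]$. They satisfy $z_k-x_k\to0$,
$|\partial_x^2\varphi(t,z_k)|\gtrsim1$ and $\sigma_k(t)\varphi(t,z_k)>\lambda$.
In particular, $\|\e\|_{H^1}+D\to0$.

The function $\partial_x\varphi$ is $C^1$ in $(t,x)$ and
$|\partial_t\partial_x\varphi|\lesssim\|v\|$. The implicit function theorem
continues the $K$ solutions to nearby times, and these branches are the $z_k$
since there are no other solutions. So $z_k$ is $C^1$,
$|\dot z_k|\lesssim\|v\|$, and $\sigma_k(t)$ is constant by continuity.

Last, $\partial_x\varphi(t,z_k)=0$ means that
$\langle u,\partial_xf(Q_k)\rangle=0$, while
$\langle Q_k,\partial_xf(Q_k)\rangle=0$ by parity. Thus
$|\langle\e,\partial_xf(Q_k)\rangle|\lesssim\sum_{j\ne k}\int q_jq_k^p
\lesssim D$.
\end{proof}

\subsection{Control of the remainder}
Expanding $Aw=Au-f(u)$ around $R$ gives
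\begin{equation}\label{eq:e}
A\e-f'(R)\e=Aw+G+O(\e^2),
\end{equation}
where the last term is a function bounded pointwise by $C\e^2$.

\begin{lemma}\label{le:ell}
We have $\|\e\|_{H^1}\lesssim N+D$.
\end{lemma}

\begin{proof}
Otherwise $\|\e\|_{H^1}>n(N+D)$ at some times $t_n\to\infty$. Evaluate all
quantities at $t_n$ and let $\eta_n=\e/\|\e\|_{H^1}$. By \eqref{eq:e} and
Lemmas~\ref{le:G} and~\ref{le:mod},
\[
A\eta_n-f'(R)\eta_n\to0\quad\text{in $H^{-1}$},\qquad
\langle\eta_n,\partial_xf(Q_k)\rangle\to0 .
\]
Any weak limit $\eta$ of a subsequence of $\eta_n(\cdot+z_k)$ therefore
satisfies $A\eta=f'(Q)\eta$ and $\langle\eta,Q^{p-1}Q'\rangle=0$, so $\eta=0$ by
\eqref{eq:ker}. Thus $\eta_n(\cdot+z_k)\to0$ locally uniformly for each $k$. As
$|f'(R)|\lesssim\sum_kq_k$, we reach the contradiction
\[
1=\langle A\eta_n,\eta_n\rangle=\int f'(R)\eta_n^2+o(1)\to0 .\qedhere
\]
\end{proof}

The next proposition is the main step of the proof.

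\begin{proposition}\label{pr:rem}
If $K\le1$, then $N+\|\e\|_{H^1}\lesssim e^{-\delta t}$ for some $\delta>0$.
If $K\ge2$, then $N+\|\e\|_{H^1}\lesssim D$.
\end{proposition}

\begin{proof}
Let $\HH=\EE-J(R)$. Since
$J(u)-J(R)=-\langle G,\e\rangle+O(\|\e\|_{H^1}^2)$, Lemmas~\ref{le:G}
and~\ref{le:ell} give
\begin{equation}\label{eq:H1}
|\HH|\lesssim N^2+D^2 .
\end{equation}
In particular $\HH\to0$. Moreover,
$\ddt J(R)=\sum_k\dot z_k\langle G,\partial_xQ_k\rangle=O(ND)$, so by
\eqref{eq:liap},
\begin{equation}\label{eq:H2}
\dot\HH\le-\frac\mu4N^2+CD^2 .
\end{equation}
Combining \eqref{eq:H1} and \eqref{eq:H2}, we find $\delta>0$ and $C_0>0$ such
that
\begin{equation}\label{eq:H3}
\dot\HH\le-3\delta|\HH|+C_0D^2 .
\end{equation}

Set $\rho=e^{-2\delta t}$ if $K\le1$, and $\rho=D^2$ if $K\ge2$. Recall that
$|\dot D|\lesssim ND$ by \eqref{eq:mod}, and that $N\to0$. Hence in both cases
$\rho>0$, $D^2\le\rho$ and, for large $t$, $|\dot\rho|\le2\delta\rho$. By
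\eqref{eq:H3}, the quotient $h=\HH/\rho$ satisfies
\[
\dot h\le-\delta|h|+C_0 .
\]
So $h$ decreases whenever $|h|>C_0/\delta$, and in particular it is bounded
above. If $h<-C_0/\delta$ at some time, then this remains true at all later
times. By \eqref{eq:H3}, $\HH$ is then negative and decreasing, which
contradicts $\HH\to0$. We conclude that $|\HH|\lesssim\rho$. Now
\eqref{eq:mean} and \eqref{eq:H2} give
\[
N^2(t)\lesssim\int_t^{t+1}N^2
\lesssim|\HH(t)|+|\HH(t+1)|+\int_t^{t+1}\rho\lesssim\rho(t),
\]
and Lemma~\ref{le:ell} gives the same bound for $\|\e\|_{H^1}^2$.
\end{proof}

\begin{remark}
The functional $\HH$ is not coercive, because $Q$ is unstable. The instability
enters only through the possibility $h<-C_0/\delta$, which is excluded since we
already know that $\HH\to0$.
\end{remark}

\subsection{Equation of the centers}
Assume $K\ge2$, and correct the centers by setting
\[
y_k=z_k-\frac{\langle v+2\alpha\e,\partial_xQ_k\rangle}{2\alpha c_1}.
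\]
Let $a_0=a_K=0$ and
\[
a_k=-\sigma_k\sigma_{k+1}\frac{\kappa}{2\alpha}e^{-(y_{k+1}-y_k)}
\quad(1\le k\le K-1),\qquad |a|^2=\sum_ka_k^2 .
\]
By Proposition~\ref{pr:rem},
\begin{equation}\label{eq:yz}
y_k=z_k+O(D),\qquad a_k=\frac\kappa{2\alpha}g_k+O(D^2),\qquad
D\lesssim|a|\lesssim D .
\end{equation}

\begin{lemma}\label{le:ode}
For $1\le k\le K$,
\begin{equation}\label{eq:ode}
\dot y_k=a_{k-1}-a_k+O(|a|^{\frac32}).
\end{equation}
\end{lemma}

\begin{proof}
The quantities $\|v\|$, $\|\e\|_{H^1}$ and $\dot z_j$ are all $O(D)$. By
\eqref{eq:vw}, we have
$\partial_t(v+2\alpha\e)=-Aw+2\alpha\sum_j\dot z_j\partial_xQ_j$. Using
\eqref{eq:q} for the terms with $j\ne k$, we get
\[
\ddt\langle v+2\alpha\e,\partial_xQ_k\rangle
=-\langle Aw,\partial_xQ_k\rangle+2\alpha c_1\dot z_k+O(D^{\frac32}).
\]
By \eqref{eq:e} and $A\partial_xQ_k=f'(Q_k)\partial_xQ_k$, this becomes
\[
2\alpha c_1\dot y_k=-\langle G,\partial_xQ_k\rangle
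+\langle\e,(f'(Q_k)-f'(R))\partial_xQ_k\rangle+O(D^{\frac32}).
\]
The second term on the right is bounded by
$C\|\e\|_{L^\infty}\sum_{j\ne k}\int q_jq_k\lesssim D^{3/2}$. It remains to
apply \eqref{eq:force} and \eqref{eq:yz}.
\end{proof}

\section{Signs and positions of the solitary waves}\label{S:4}

In this section $K\ge2$. We only use the system \eqref{eq:ode} and the fact
that $y_{k+1}-y_k\to\infty$, that is, $|a|\to0$.

\subsection{Decay of the interactions and alternation of the signs}

\begin{proposition}\label{pr:signs}
We have $|a|\lesssim t^{-1}$, and $\sigma_{k+1}=-\sigma_k$ for $1\le k\le K-1$.
\end{proposition}

\begin{proof}
\emph{Step 1. Decay.} Since $\dot a_k=-a_k(\dot y_{k+1}-\dot y_k)$, we have
$|\dot a|\lesssim|a|^2$. Summing by parts, we see that $V=\sum_ka_k$ satisfies
\[
\dot V=-\sum_{k=1}^K(a_{k-1}-a_k)\dot y_k
=-\sum_{k=1}^K(a_{k-1}-a_k)^2+O(|a|^{\frac52})\le-c|a|^2
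\]
for some $c>0$, where we used $a_0=0$. As $a$ and $V$ tend to $0$,
\[
0<|a(t)|\lesssim\int_t^\infty|a|^2\lesssim V(t)\lesssim|a(t)| .
\]
Hence $V>0$ and $\ddt(1/V)\gtrsim1$, which gives
$|a|\lesssim V\lesssim t^{-1}$.

\emph{Step 2. Signs.} The errors in \eqref{eq:ode} are now $O(t^{-3/2})$, so
\[
\ddt\bigg(\frac1{K-k}\sum_{j>k}y_j-\frac1k\sum_{j\le k}y_j\bigg)
=\Big(\frac1{K-k}+\frac1k\Big)a_k+O(t^{-\frac32}).
\]
The difference of averages on the left is at least $y_{k+1}-y_k$, so it tends
to $+\infty$. If $\sigma_{k+1}=\sigma_k$, then $a_k<0$ and this difference
would be bounded above.
\end{proof}

\subsection{Convergence to the explicit solution}
Let $\bar y_k(t)=(k-\frac{K+1}2)\log t+\tau_k$. By \eqref{def:tau} and
$\gamma_{k-1}-\gamma_k=k-\frac{K+1}2$, where $\gamma_0=\gamma_K=0$, we have
\begin{equation}\label{eq:ybar}
\sum_{k=1}^K\bar y_k=0,\qquad
\frac\kappa{2\alpha}e^{-(\bar y_{k+1}-\bar y_k)}=\frac{\gamma_k}t,\qquad
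\ddt\bar y_k=\frac{\gamma_{k-1}-\gamma_k}t .
\end{equation}

\begin{proposition}\label{pr:pos}
There is $\ell\in\RR$ such that $y_k=\bar y_k+\ell+O(t^{-1/2})$ for all $k$.
\end{proposition}

\begin{proof}
The mean $m=\frac1K\sum_ky_k$ satisfies $\dot m=O(t^{-3/2})$, so
$m=\ell+O(t^{-1/2})$ for some $\ell$. Set
\[
\xi_k=y_k-\bar y_k-m,\qquad\zeta_k=\xi_{k+1}-\xi_k,\qquad
X=\Big(\sum_{k=1}^K\xi_k^2\Big)^{\frac12}.
\]
We must show that $X\lesssim t^{-1/2}$. Since $\sum_k\xi_k=0$, the
Cauchy-Schwarz inequality gives
\begin{equation}\label{eq:poinc}
X^2=\frac1K\sum_{i<j}(\xi_j-\xi_i)^2
\le\frac1K\sum_{i<j}(j-i)\sum_{k=i}^{j-1}\zeta_k^2
=\sum_{k=1}^{K-1}\gamma_k\zeta_k^2 .
\end{equation}
In the last step, we used that $j-i$ has average $K/2$ over the $k(K-k)$ pairs
$(i,j)$ with $i\le k<j$.

By Proposition~\ref{pr:signs} and \eqref{eq:ybar},
$a_k=t^{-1}\gamma_ke^{-\zeta_k}$. We subtract the equation for $\bar y_k$ from
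\eqref{eq:ode}, multiply by $\xi_k$ and sum by parts:
\[
\frac12\ddt X^2=-\frac1t\sum_{k=1}^{K-1}\gamma_k\zeta_k(1-e^{-\zeta_k})
+O(t^{-\frac32}X).
\]
As $|\zeta_k|\le2X$, we have $\zeta_k(1-e^{-\zeta_k})\ge e^{-2X}\zeta_k^2$. The
function $X\ge0$ is locally Lipschitz, and $\dot X=0$ at any zero where it is
differentiable. So by \eqref{eq:poinc}, almost everywhere,
\begin{equation}\label{eq:X}
\dot X\le-t^{-1}e^{-2X}X+Ct^{-\frac32}.
\end{equation}
Thus $X+2Ct^{-1/2}$ is nonincreasing, and $X$ has a finite limit. This limit is
$0$, because $t^{-1}e^{-2X}X$ is integrable by \eqref{eq:X}. For large $t$ we
then have $e^{-2X}\ge\frac34$, whence $\ddt(t^{3/4}X)\le Ct^{-3/4}$ and
$X\lesssim t^{-1/2}$.
\end{proof}

\section{Proof of the main theorem}\label{S:5}

The three cases of Theorem~\ref{th:main} correspond to the value of $K$ in
Lemma~\ref{le:cc}. By Lemma~\ref{le:bound}, it is enough to prove the estimates
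for $t\ge T$; on $[0,T]$ we set $z_k(t)=z_k(T)$.

\subsection{Vanishing}
If $K=0$, then $\vec u=(\e,v)$, which decays exponentially by
Proposition~\ref{pr:rem}.

\subsection{One solitary wave}
If $K=1$, then $\|\e\|_{H^1}+\|v\|+|\dot z_1|\lesssim e^{-\delta t}$ by
Proposition~\ref{pr:rem} and \eqref{eq:mod}. Hence $z_1=\ell+O(e^{-\delta t})$
for some $\ell\in\RR$, and
$\|\vec u(t)-(\sigma_1Q(\cdot-\ell),0)\|_{H^1\times L^2}\lesssim e^{-\delta t}$.

\subsection{Several solitary waves}
If $K\ge2$, then Proposition~\ref{pr:signs} and \eqref{eq:yz} show that
$D\lesssim t^{-1}$ and that $\sigma_k=\sigma(-1)^k$ with $\sigma=-\sigma_1$.
Proposition~\ref{pr:rem} now gives \eqref{eq:main1}. Since
$z_k=y_k+O(t^{-1})$, Proposition~\ref{pr:pos} gives \eqref{eq:main2}. This
completes the proof of Theorem~\ref{th:main}.\qed

\end{document}
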